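\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools,enumitem,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rKn}{\mathrm{K}_0^{\mathrm{num}}}
\newcommand{\Db}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\rk}{rk}
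\DeclareMathOperator{\HH}{\mathsf{HH}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\setlist[enumerate]{label={\textup{(\arabic*)}}}

\title[Petri triples and exceptional collections of maximal length]%
{Petri triples, curves of genus twelve\\[1ex]and exceptional collections of maximal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
All cohomology of a smooth projective complex variety with a full exceptional collection is of type~$(p,p)$.
We show that this fails if the collection is only assumed to have {\sf maximal length},
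i.e., to span the numerical Grothendieck group:
the blowup of~$\P^3$ along a general curve of genus~$12$ has such a collection, formed by six vector bundles.
More generally, every nonnegative integer is the Hodge number~$h^{1,2}$
of a rational threefold with an exceptional collection of maximal length.

The orthogonal complement of the six bundles is numerically trivial, but it is not a quasiphantom.
Its Grothendieck group is the Jacobian of the curve,
and its Hochschild homology is nonzero and lives in odd degrees only.
\end{abstract}

\maketitle

\section{Introduction}

If~$X$ is a smooth projective complex variety and~$\cE_1,\dots,\cE_n$ is an exceptional collection on~$X$,
there is a semiorthogonal decomposition
\begin{equation}
\label{eq:sod}
\Db(X) = \langle \cE_1, \dots, \cE_n, \cA \rangle.
\end{equation}
The classes of the~$\cE_i$ in the numerical Grothendieck group~$\rKn(X)$ are linearly independent,
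and the collection is said to have {\sf maximal length} if~$n = \rk \rKn(X)$.

The basic example is a full collection, where~$\cA = 0$.
In this case additivity of Hochschild homology~\cite{K09} shows that~$X$ is of {\sf Hodge--Tate type},
i.e., $h^{p,q}(X) = 0$ for~$p \ne q$.
Collections of maximal length that are not full were first found on surfaces of general type
and their products~\cite{BBS,AO,GO,BBKS},
and then by Krah on a rational surface~\cite{Krah}; see~\cite{MXY,LS} for recent constructions.
In all these examples the Hochschild homology of~$\cA$ vanishes,
so that Hodge numbers do not see the difference between such a collection and a full one.
This leads to the following

\begin{question*}
Is every smooth projective complex variety with an exceptional collection of maximal length of Hodge--Tate type?
\end{question*}

There is some evidence for a positive answer.
It is positive in dimension at most~$2$, see Lemma~\ref{lem:maximal}.
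By a theorem of Gorchinskiy and Orlov~\cite[Theorem~5.5]{GO}, it is positive in any dimension
if the collection spans~$\rK_0(X) \otimes \QQ$ and not just its numerical quotient.
Finally, the counterpart of the question on the other side of Dubrovin's conjecture~\cite{Dub} has a positive answer:
Hertling, Manin, and Teleman~\cite{HMT} proved that generic semisimplicity of the \emph{even} quantum cohomology
already forces~$X$ to be of Hodge--Tate type.
As far as we know, the question has remained open in every dimension greater than~$2$.

In this paper we show that the answer is negative in all these dimensions.

\subsection{Exceptional collections on threefolds}

Our main example is
\begin{equation*}
X = \Bl_C(\P^3),
\end{equation*}
where~$C$ is a general curve of genus~$12$, embedded into~$\P^3$ in any way.
Here~$\rk\rKn(X) = 6$ and~$h^{1,2}(X) = 12$.
In Theorem~\ref{thm:main} we construct on~$X$ an exceptional collection of vector bundles
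\begin{equation}
\label{eq:intro-collection}
\big( \cO_X(-3H),\ \cO_X(-2H),\ \cO_X(-H),\ \cF_4,\ \cF_3,\ \cF_2 \big),
\qquad \rk \cF_r = r,
\end{equation}
where~$H$ is the pullback of the hyperplane class.

For a threefold with a collection of maximal length,
$h^{1,2} = h^{2,1}$ is the only off-diagonal Hodge number that can be nonzero (Lemma~\ref{lem:maximal}).
Allowing~$C$ to have nodes and iterating the construction,
we show that this number is not restricted at all:
it takes every nonnegative value, already for rational threefolds (Theorem~\ref{thm:all-h}).
Products give examples in all higher dimensions, as well as examples of arbitrarily large Hodge level
(Corollary~\ref{cor:products}).

\subsection{The orthogonal complement}

Let~$\cA_C$ be the orthogonal complement of~\eqref{eq:intro-collection}.
We compute its invariants in Proposition~\ref{prop:invariants}:
\begin{equation*}
\rKn(\cA_C) = 0,
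\qquad
\rK_0(\cA_C) \cong \Pic^0(C),
\qquad
\HH_\bullet(\cA_C) \cong \CC^{12}[1] \oplus \CC^{12}[-1].
\end{equation*}
Moreover, the intermediate Jacobian of~$\cA_C$ is the Jacobian of~$C$.
Thus, the odd cohomology of~$X$ is separated from the even cohomology by a semiorthogonal decomposition.

Reducing modulo a prime, we obtain an admissible subcategory over a finite field
with finite Grothendieck group and nonzero Hochschild homology.
This shows that the theorem of Gorchinskiy and Orlov quoted above has no analog over~$\overline\FF_p$,
see Corollary~\ref{cor:finite-field}.

\subsection{Petri triples}

Each bundle~$\cF_r$ is an elementary modification of a trivial bundle along the exceptional divisor,
defined by a line bundle~$\cL_r$ on~$C$ with~$h^0(\cL_r) = r$ and~$h^1(\cL_r) = 12/r$.
Objects of this kind, similar to the bundles of Lazarsfeld~\cite{Laz}, were introduced by Alexeev and Kuznetsov.
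They proved that such an object is exceptional when the Petri map of the line bundle is an isomorphism
\cite[Lemma~3.4 and Proposition~3.12]{AK},
and studied the category that remains when one such object is removed.
That category carries the Jacobian of~$C$, and its numerical Grothendieck group has rank~$2$.

Our observation is that in genus~$12$ one can remove three such objects.
Their semiorthogonality is controlled by the mixed Petri maps
\begin{equation*}
\rH^0(C,\cL_r) \otimes \rH^0(C,\omega_C \otimes \cL_{r'}^{-1}) \to \rH^0(C,\omega_C \otimes \cL_r \otimes \cL_{r'}^{-1}),
\qquad 2 \le r < r' \le 4,
\end{equation*}
and for all three maps the source and the target have the same expected dimension.
The numerology is borrowed from Fano threefolds of genus~$12$, see Remark~\ref{rem:v22}.
We call~$(\cL_2,\cL_3,\cL_4)$ a {\sf Petri triple} if it satisfies the required nondegeneracy conditions
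(Definition~\ref{def:triple}).
In Section~\ref{sec:triples} we write down a Petri triple on a union of two lines meeting at thirteen points,
and then deform it.

We work over~$\CC$, except in Section~\ref{ss:finite}.
The bounded derived category of coherent sheaves on~$X$ is denoted by~$\Db(X)$,
and pullbacks, pushforwards, and tensor products are understood in the derived sense.
In an exceptional collection we have~$\RHom(\cE_j,\cE_i) = 0$ for~$j > i$.

\section{Generalities about collections of maximal length}
\label{sec:generalities}

In this section we list the elementary consequences of the existence of a collection of maximal length.

Let~$X$ be a smooth projective variety.
Recall that~$\rKn(X)$ is the quotient of~$\rK_0(X)$ by the kernel of the Euler form~$\chi$.
The Chern character identifies~$\rKn(X) \otimes \QQ$ with the space of algebraic cycles modulo numerical equivalence.
Since curves and divisors are dual to each other in this space, we have
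\begin{equation}
\label{eq:rank}
\rk \rKn(X) = 2 + 2\rho(X)
\qquad\text{if~$\dim X = 3$},
\end{equation}
where~$\rho(X)$ is the Picard number.
Recall also that Hochschild homology is additive in semiorthogonal decompositions~\cite[Corollary~7.5]{K09},
and that~$\dim \HH_k(X) = \sum_{p - q = k} h^{p,q}(X)$.

\begin{lemma}
\label{lem:maximal}
Let~$\cE_1,\dots,\cE_n$ be an exceptional collection of maximal length on~$X$,
and let~$\cA$ be defined by~\eqref{eq:sod}.
\begin{enumerate}
\item
\label{it:kernel}
The group~$\rK_0(\cA)$ is the kernel of the map~$\rK_0(X) \to \rKn(X)$.
\item
\label{it:h0q}
We have~$\rH^q(X,\cO_X) = 0$ for~$q > 0$.
In particular, if~$\dim X \le 2$, then~$X$ is of Hodge--Tate type.
\item
\label{it:threefold}
If~$\dim X = 3$, then~$h^{p,q}(X) = 0$ unless~$p = q$ or~$\{p,q\} = \{1,2\}$, and
\begin{equation*}
\HH_\bullet(\cA) \cong \CC^h[1] \oplus \CC^h[-1],
\qquad\text{where~$h = h^{1,2}(X)$}.
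\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix~$\chi(\cE_i,\cE_j)$ is unitriangular, so the classes of the~$\cE_i$ form a basis of~$\rKn(X) \otimes \QQ$.
If~$\cG \in \cA$, then~$\chi(\cG,\cE_i) = 0$ for all~$i$, hence~$\cG$ is numerically trivial.
Now~\ref{it:kernel} follows from the decomposition~$\rK_0(X) = \ZZ^n \oplus \rK_0(\cA)$.

The rank is a nonzero linear function on~$\rKn(X)$, so some~$\cE_i$ has nonzero rank.
Then the trace map splits~$\cO_X$ off from~$\cE_i^\vee \otimes \cE_i$,
and~$\rH^q(X,\cO_X)$ is a summand of~$\Ext^q(\cE_i,\cE_i)$.
Together with Hodge symmetry and Serre duality, this proves~\ref{it:h0q} and the first half of~\ref{it:threefold}.

Finally, if~$\dim X = 3$, then~$h^{0,2}(X) = 0$ gives~$h^{1,1}(X) = \rho(X)$, so~$\dim \HH_0(X) = n$ by~\eqref{eq:rank}.
Each~$\cE_i$ contributes one dimension to~$\HH_0(X)$, and the second half of~\ref{it:threefold} follows by additivity.
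\end{proof}

\begin{remark}
\label{rem:rotation}
If~$(\cE_1,\dots,\cE_n)$ is an exceptional collection,
then so is~$(\cE_n \otimes \omega_X, \cE_1,\dots,\cE_{n-1})$, by Serre duality.
Repeating this operation and twisting, we can turn any collection containing a line bundle
into a collection that ends with~$\cO_X$ and has the same length and the same number of line bundles.
\end{remark}

\section{Petri triples}
\label{sec:triples}

In this section we construct the line bundles from which our exceptional objects will be made.

\begin{notation}
The letters~$r$ and~$r'$ always denote elements of~$\{2,3,4\}$, and we set~$s \coloneqq 12/r$ and~$s' \coloneqq 12/r'$.
\end{notation}

\begin{definition}
\label{def:triple}
Let~$C$ be a connected projective curve of arithmetic genus~$12$ with at worst nodes.
A {\sf Petri triple} on~$C$ is a triple of line bundles~$(\cL_2,\cL_3,\cL_4)$
with~$h^0(\cL_r) = r$ and~$h^1(\cL_r) = s$ such that
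\begin{enumerate}[label={\textup{(\alph*)}}]
\item
\label{it:injective}
for~$r \le r'$ the following multiplication map is injective:
\begin{equation*}
m_{r,r'} \colon
\rH^0(C,\cL_r) \otimes \rH^0(C,\omega_C \otimes \cL_{r'}^{-1}) \to \rH^0(C,\omega_C \otimes \cL_r \otimes \cL_{r'}^{-1});
\end{equation*}
\item
\label{it:vanishing}
for~$r < r'$ we have~$\rH^0(C, \cL_{r'} \otimes \cL_r^{-1}) = 0$.
\end{enumerate}
\end{definition}

The next lemma is the reason for the choice of the genus.

\begin{lemma}
\label{lem:iso}
For a Petri triple, the maps~$m_{r,r'}$ with~$r \le r'$ are isomorphisms.
\end{lemma}

\begin{proof}
We compare dimensions.
If~$r = r'$, both sides have dimension~$12$.
By Riemann--Roch we have~$\deg \cL_r = 11 + r - s$, so the degrees of~$\cL_2$, $\cL_3$, $\cL_4$ are~$7$, $10$, $12$.
If~$r < r'$, then by Serre duality and~\ref{it:vanishing} the dimension of the target is
\begin{equation*}
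h^1(\cL_{r'} \otimes \cL_r^{-1}) = 11 - \deg \cL_{r'} + \deg \cL_r.
\end{equation*}
For~$(r,r') = (2,3)$, $(2,4)$, $(3,4)$ this equals~$8$, $6$, $9$,
while the source has dimension~$rs' = 2 \cdot 4$, $2 \cdot 3$, $3 \cdot 3$.
\end{proof}

\subsection{Thirteen points in the plane}

We start with a statement from linear algebra.
Consider the $12$-dimensional spaces of polynomials
\begin{equation*}
V_r \coloneqq \big\langle x^ay^b \mid 0 \le a < s,\ 0 \le b < r \big\rangle \subset \CC[x,y].
\end{equation*}
Given points~$P_1,\dots,P_{13} \in \CC^2$, a vector~$\mu \in \CC^{13}$, and a polynomial~$f$,
we write~$f\mu$ for the vector with coordinates~$f(P_i)\mu_i$.

\begin{proposition}
\label{prop:points}
A general collection of points~$P_i = (x_i,y_i)$, $1 \le i \le 13$, has the following properties.
\begin{enumerate}
\item
\label{it:general}
No nonzero element of~$V_r$ vanishes at twelve of the points.
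Consequently, there is a nonzero vector~$\mu^{(r)} \in \CC^{13}$, unique up to rescaling,
such that~$\sum_i f(P_i)\mu^{(r)}_i = 0$ for all~$f \in V_r$, and all its coordinates are nonzero.
\item
\label{it:independent}
For each pair~$r < r'$, the vectors
\begin{equation}
\label{eq:vectors}
x^a\mu^{(r)}, \quad 0 \le a \le s - s',
\qquad\text{and}\qquad
y^b\mu^{(r')}, \quad 0 \le b \le r' - r,
\end{equation}
taken together, are linearly independent.
\end{enumerate}
\end{proposition}

\begin{proof}
Twelve general points impose independent conditions on any $12$-dimensional space of polynomials,
which gives~\ref{it:general}.

To prove~\ref{it:independent}, we allow the points to collide.
Let~$S$ be the affine space of pairs~$(z,\eta)$ of polynomials in~$x$,
where~$z$ is monic of degree~$13$ and~$\deg \eta \le 12$.
A point of~$S$ defines a $13$-dimensional algebra
\begin{equation*}
R \coloneqq \CC[x,y]/(z(x),\, y - \eta(x)) \cong \CC[x]/(z).
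\end{equation*}
The dense open subset of~$S$ where~$z$ has simple roots parameterizes sets of thirteen points with distinct~$x_i$,
and there the $R$-module~$R^\vee$ is the space~$\CC^{13}$ with the action described above.
Over the open subset where all three maps~$V_r \to R$ are injective,
the annihilators~$\CC\mu^{(r)} \subset R^\vee$ of their images form line subbundles,
and the independence of~\eqref{eq:vectors} is an open condition.
As~$S$ is irreducible, it is enough to find one point where the maps are injective and the independence holds.
We take
\begin{equation*}
z = x^{13} - x^{10} - x^7 - x^3,
\qquad
\eta = x^6.
\end{equation*}

An element~$\mu \in R^\vee$ is the same as a sequence~$c_k = \mu(x^k)$, $k \ge 0$, satisfying
\begin{equation*}
c_{k+13} = c_{k+10} + c_{k+7} + c_{k+3},
\end{equation*}
and the terms~$c_0,\dots,c_{12}$ can be chosen freely.
The $k$-th term of~$x^ay^b\mu$ is~$c_{k + a + 6b}$,
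and~$\mu$ annihilates~$V_r$ if and only if~$c_{a+6b} = 0$ for~$0 \le a < s$ and~$0 \le b < r$.
Let us solve these equations.
\begin{itemize}
\item
For~$r = 2$ they say that~$c_0 = \dots = c_{11} = 0$.
We define~$\mu^{(2)}$ by~$c_{12} = 1$.
\item
For~$r = 3$ the equations with~$a + 6b \le 12$ leave the unknowns~$c_4$, $c_5$, $c_{10}$, $c_{11}$,
and~$c_{13} = c_{14} = c_{15} = 0$ means
\begin{equation*}
c_{10} = c_{11} + c_4 = c_5 = 0.
\end{equation*}
We define~$\mu^{(3)}$ by~$(c_4,c_5,c_{10},c_{11}) = (1,0,0,-1)$.
\item
For~$r = 4$ the equations with~$a + 6b \le 12$ leave the unknowns~$c_3$, $c_4$, $c_5$, $c_9$, $c_{10}$, $c_{11}$,
and~$c_{13} = c_{14} = 0$ means~$c_{10} + c_3 = c_{11} + c_4 = 0$.
Then~$c_{15} = c_9 + c_5$, $c_{16} = c_{10}$, $c_{17} = c_{11}$,
and~$c_{18} = c_{19} = c_{20} = 0$ means
\begin{equation*}
c_9 + c_5 = c_{10} + c_9 = c_{11} + c_{10} = 0.
\end{equation*}
We define~$\mu^{(4)}$ by~$(c_3,c_4,c_5,c_9,c_{10},c_{11}) = (1,-1,-1,1,-1,1)$.
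\end{itemize}
In each case the space of solutions is a line, hence~$V_r \to R$ is injective.

The following table lists some terms of the sequences that we need:
\begin{equation*}
\begin{array}{r|rrrr}
& k = 3 & k = 4 & k = 5 & k = 9 \\ \hline
\mu^{(3)}    & 0 & 1  & 0  & 0 \\
x\mu^{(3)}   & 1 & 0  & 0  & 0 \\
y\mu^{(3)}   & 0 & 0  & -1 & 0 \\
\mu^{(4)}    & 1 & -1 & -1 & 1 \\
y\mu^{(4)}   & 1 & -1 & 1  & 0 \\
y^2\mu^{(4)} & 0 & -1 & 1  & 1
\end{array}
\end{equation*}
The first nonzero term of~$x^a\mu^{(2)}$ has index~$12 - a$.
So, for~$0 \le a \le 3$ these sequences are linearly independent and vanish at~$k = 3,4,5$.
For~$(r,r') = (2,3)$ it remains to note that the rows of~$\mu^{(3)}$ and~$y\mu^{(3)}$ are independent in the first three columns.
For~$(r,r') = (2,4)$ we note that the last three rows have determinant~$2$ in these columns.
Finally, for~$(r,r') = (3,4)$ the vectors~\eqref{eq:vectors} are~$\mu^{(3)}$, $x\mu^{(3)}$, $\mu^{(4)}$, $y\mu^{(4)}$,
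and the corresponding four rows have determinant~$1$.
\end{proof}

\subsection{A Petri triple on a binary curve}

A {\sf binary curve} is a nodal union of two copies of~$\P^1$;
for the Brill--Noether theory of such curves see~\cite{Cap}.
Fix points~$P_i$ as in Proposition~\ref{prop:points}, with distinct~$x_i$ and distinct~$y_i$.
Let~$B_x$ and~$B_y$ be projective lines with coordinates~$x$ and~$y$, and let
\begin{equation*}
B = B_x \cup B_y
\end{equation*}
be obtained by identifying~$x_i \in B_x$ with~$y_i \in B_y$ for all~$i$.
This is a stable curve of genus~$12$, and~$\omega_B$ has bidegree~$(11,11)$.

\begin{proposition}
\label{prop:binary}
The curve~$B$ has a Petri triple.
\end{proposition}

\begin{proof}
For~$\lambda \in (\CC^\times)^{13}$ let~$\cL(d,e;\lambda)$ be the line bundle on~$B$
obtained from~$\cO_{B_x}(d \cdot \infty)$ and~$\cO_{B_y}(e \cdot \infty)$ by identifying their fibers at the nodes via~$\lambda$.
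Its sections are the pairs of polynomials~$(u(x),v(y))$ such that
\begin{equation*}
\deg u \le d,
\qquad
\deg v \le e,
\qquad
u(x_i) = \lambda_i v(y_i) \quad\text{for all~$i$}.
\end{equation*}
Set~$z(x) \coloneqq \prod_i (x - x_i)$ and define
\begin{equation*}
\cL_r \coloneqq \cL(12 - s,\, r - 1;\, \lambda^{(r)}),
\qquad
\lambda^{(r)}_i \coloneqq z'(x_i)\mu^{(r)}_i.
\end{equation*}

First, we compute the sections of~$\cL_r$.
Take a polynomial~$v$ with~$\deg v < r$,
and let~$u$ be the unique polynomial of degree at most~$12$ with~$u(x_i) = \lambda^{(r)}_i v(y_i)$.
Expanding at infinity, we get
\begin{equation*}
\frac{u(x)}{z(x)} = \sum_i \frac{v(y_i)\mu^{(r)}_i}{x - x_i} =
\sum_{a \ge 0} \Big( \sum_i x_i^a v(y_i) \mu^{(r)}_i \Big) x^{-a-1}.
\end{equation*}
The coefficients with~$a < s$ vanish by the definition of~$\mu^{(r)}$, hence~$\deg u \le 12 - s$.
Thus, restriction to~$B_y$ identifies~$\rH^0(B,\cL_r)$ with the space of polynomials in~$y$ of degree less than~$r$.
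Since~$\deg \cL_r = 11 + r - s$, Riemann--Roch gives~$h^1(\cL_r) = s$.

Next, the bundle~$\omega_B \otimes \cL_r^{-1}$ has bidegree~$(s - 1, 12 - r)$ and an $s$-dimensional space of sections.
A section that vanishes on~$B_x$ has thirteen zeros on~$B_y$, so it is zero.
Therefore, restriction to~$B_x$ identifies~$\rH^0(B,\omega_B \otimes \cL_r^{-1})$
with the space of polynomials in~$x$ of degree less than~$s$.

Now let~$r \le r'$, so that~$s' \le s$.
The above identifications make the source of~$m_{r,r'}$ a subspace of~$V_r$.
We trivialize the fibers of~$\cL_r$ at the nodes using~$B_y$, and those of~$\omega_B \otimes \cL_{r'}^{-1}$ using~$B_x$.
Then the value of the section~$m_{r,r'}(f)$ at the $i$-th node is~$f(P_i)$.
Hence~$m_{r,r'}$ is injective by Proposition~\ref{prop:points}\ref{it:general}.

Finally, let~$r < r'$.
A section of~$\cL_{r'} \otimes \cL_r^{-1}$ is a pair~$(u,v)$
with~$\deg u \le s - s'$, $\deg v \le r' - r$, and~$u(x)\mu^{(r)} = v(y)\mu^{(r')}$.
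By Proposition~\ref{prop:points}\ref{it:independent} we have~$u = v = 0$.
\end{proof}

\subsection{Deformation}

For~$0 \le \delta \le 12$, the locus of irreducible curves with exactly~$\delta$ nodes
in the moduli stack~$\overline\cM_{12}$ is the image of~$\cM_{12 - \delta, 2\delta}$, so it is irreducible.

\begin{theorem}
\label{thm:triples}
For every~$0 \le \delta \le 12$, a general irreducible curve of arithmetic genus~$12$ with~$\delta$ nodes has a Petri triple.
In particular, a general smooth curve of genus~$12$ has one.
\end{theorem}

\begin{proof}
Let~$(T,o)$ be an \'etale neighborhood of~$[B]$ in~$\overline\cM_{12}$, where~$T$ is a smooth variety,
and let~$\cC \to T$ be the corresponding family.
The relative Picard space of~$\cC/T$ is an algebraic space,
smooth of relative dimension~$12$ over~$T$, see~\cite[\S\S8.3--8.4]{BLR}.
Let~$\cL_r$ be one of the bundles of Proposition~\ref{prop:binary},
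and let~$(U,u)$ be an \'etale neighborhood of~$[\cL_r]$ in this space that carries a universal line bundle.
After shrinking~$U$, we can represent the pushforward of the universal bundle by a complex
\begin{equation*}
\cO_U^{\oplus r} \xrightarrow{\ \varphi\ } \cO_U^{\oplus s},
\qquad \varphi(u) = 0.
\end{equation*}
The derivative of~$\varphi$ at~$u$ along the fiber of~$U \to T$ is the cup product map
\begin{equation*}
\rH^1(B,\cO_B) \to \Hom\big(\rH^0(B,\cL_r), \rH^1(B,\cL_r)\big).
\end{equation*}
It is dual to~$m_{r,r}$, hence it is an isomorphism by Lemma~\ref{lem:iso}.
So the subscheme~$W_r \subset U$ defined by the twelve entries of~$\varphi$ is \'etale over~$T$ at~$u$.
At every point of~$W_r$ the line bundle has~$h^0 = r$ and~$h^1 = s$.

We replace~$T$ by a neighborhood of the base point in~$W_2 \times_T W_3 \times_T W_4$.
Then~$T$ is still \'etale over~$\overline\cM_{12}$,
and the three bundles~$\cL_r$ extend to~$\cC$ with constant~$h^0$ and~$h^1$.
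Condition~\ref{it:vanishing} of Definition~\ref{def:triple} holds near~$o$ by semicontinuity.
Then the sources and the targets of the maps~$m_{r,r'}$ have constant dimension, so they form vector bundles,
and condition~\ref{it:injective} also holds near~$o$.
As \'etale maps are open, all curves in an open neighborhood of~$[B]$ in~$\overline\cM_{12}$ have Petri triples.

The nodes of a stable curve can be smoothed independently~\cite{DM}.
If we keep~$\delta \le 12$ nodes of~$B$ and smooth the others, we obtain an irreducible curve with~$\delta$ nodes.
Hence the above neighborhood meets the locus of such curves, and the theorem follows.
\end{proof}

\section{Blowups of threefolds}
\label{sec:blowups}

In this section we convert a Petri triple into an exceptional triple and prove the main results.

Let~$Y$ be a smooth projective threefold such that~$\cO_Y$ is exceptional,
and let~$C \subset Y$ be an integral curve with~$\delta$ nodes and no other singularities.
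Consider the blowup and its exceptional divisor:
\begin{equation*}
\pi_0 \colon X_0 \coloneqq \Bl_C(Y) \to Y,
\qquad
i \colon E \hookrightarrow X_0,
\qquad
p \colon E \to C.
\end{equation*}
Since~$C$ is a local complete intersection, $p$ is a $\P^1$-bundle,
and~$\cO_E(E)$ has degree~$-1$ on its fibers.
Thus,
\begin{equation}
\label{eq:p}
p_*\cO_E \cong \cO_C,
\qquad
p_*\cO_E(E) = 0.
\end{equation}
In analytic coordinates near a node, the ideal of~$C$ is~$(t_3,t_1t_2)$,
and~$X_0$ is covered by the charts~$t_3 = w t_1t_2$ and~$t_1t_2 = w't_3$.
So~$X_0$ has one ordinary double point over each node of~$C$ and is smooth elsewhere.
Let~$\sigma \colon X \to X_0$ be the blowup of these points, and let~$\pi \coloneqq \pi_0 \circ \sigma$.
Then~$X$ is a smooth projective threefold, equal to~$X_0$ if~$\delta = 0$.
The exceptional divisors of~$\sigma$ are disjoint quadrics~$Q_1,\dots,Q_\delta \cong \P^1 \times \P^1$
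with normal bundles~$\cO(-1,-1)$.
Since~$Y$ is smooth and~$X_0$ has rational singularities,
we have~$\sigma_*\cO_X \cong \cO_{X_0}$ and~$\pi_{0*}\cO_{X_0} \cong \cO_Y$,
so~$\sigma^*$ and~$\pi_0^*$ are fully faithful on perfect complexes.

\subsection{The exceptional triple}

For a line bundle~$\cL$ on~$C$ we use the evaluation morphism to define
\begin{equation*}
\cF_\cL \coloneqq \Cone\Big( \rH^0(C,\cL) \otimes \cO_{X_0} \to i_*p^*\cL \Big)[-1].
\end{equation*}
This is a perfect complex, because~$E$ is a Cartier divisor.
For a smooth curve and~$\cL = \cL'$, the computation below is the one in~\cite[Proposition~3.12]{AK}.

\begin{lemma}
\label{lem:ext}
Let~$\cL$ and~$\cL'$ be line bundles on~$C$.
\begin{enumerate}
\item
\label{it:orthogonal}
If~$\cG \in \Db(Y)$ and~$\RHom(\cO_Y,\cG) = 0$, then~$\RHom(\cF_\cL, \pi_0^*\cG) = 0$.
\item
\label{it:ext}
We have~$\Hom(\cF_\cL,\cF_{\cL'}) \cong \rH^0(C, \cL' \otimes \cL^{-1})$,
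the spaces~$\Ext^1(\cF_\cL,\cF_{\cL'})$ and~$\Ext^2(\cF_\cL,\cF_{\cL'})$ are the kernel and the cokernel of the cup product map
\begin{equation}
\label{eq:cup}
\rH^1(C, \cL' \otimes \cL^{-1}) \to \Hom\big(\rH^0(C,\cL), \rH^1(C,\cL')\big),
\end{equation}
and the other $\Ext$-spaces vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
For any~$\cG \in \Db(Y)$, Grothendieck duality for~$i$ and~\eqref{eq:p} give
\begin{equation}
\label{eq:so}
\RHom(i_*p^*\cL, \pi_0^*\cG) \cong
\RG\big(E,\, p^*(\cL^{-1} \otimes \cG\vert_C) \otimes \cO_E(E)\big)[-1] = 0.
\end{equation}
This implies~\ref{it:orthogonal}.

Further, there is a distinguished triangle~$p^*\cL \otimes \cO_E(-E)[1] \to i^*i_*p^*\cL \to p^*\cL$.
Combining it with adjunction and~\eqref{eq:p}, we obtain
\begin{equation*}
\RHom(i_*p^*\cL, i_*p^*\cL') \cong \RG(C, \cL' \otimes \cL^{-1}),
\qquad
\RHom(\cO_{X_0}, i_*p^*\cL') \cong \RG(C,\cL').
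\end{equation*}
These isomorphisms are induced by the functor~$i_*p^*$ and the map~$\cO_{X_0} \to i_*\cO_E$,
so they respect composition.
Since~$\cO_{X_0}$ is exceptional and~$\RHom(i_*p^*\cL,\cO_{X_0}) = 0$ by~\eqref{eq:so},
the defining triangles of~$\cF_\cL$ and~$\cF_{\cL'}$ give a distinguished triangle
\begin{multline*}
\RHom(\cF_\cL,\cF_{\cL'}) \to
\Big(\rH^0(C,\cL)^\vee \otimes \rH^0(C,\cL')\Big) \oplus \RG(C, \cL' \otimes \cL^{-1})
\\ \to
\rH^0(C,\cL)^\vee \otimes \RG(C,\cL'),
\end{multline*}
in which the second arrow is the difference of the compositions with the two evaluation morphisms.
It maps the first summand isomorphically onto the degree zero cohomology of the last term,
and in degree one it is the map~\eqref{eq:cup} up to sign.
This proves~\ref{it:ext}.
\end{proof}

\begin{corollary}
\label{cor:triple}
Assume that~$C$ has arithmetic genus~$12$ and~$(\cL_2,\cL_3,\cL_4)$ is a Petri triple on~$C$.
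Set~$\cF_r \coloneqq \sigma^*\cF_{\cL_r}$.
Then~$(\cF_4,\cF_3,\cF_2)$ is an exceptional collection on~$X$.
If~$C$ is smooth, $\cF_r$ is a vector bundle of rank~$r$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:ext}\ref{it:ext} to~$\cL = \cL_r$ and~$\cL' = \cL_{r'}$ with~$r \le r'$.
The map~\eqref{eq:cup} is dual to~$m_{r,r'}$, so it is an isomorphism by Lemma~\ref{lem:iso}.
Therefore, $\RHom(\cF_r,\cF_{r'}) \cong \rH^0(C,\cL_{r'} \otimes \cL_r^{-1})$,
which is one-dimensional for~$r = r'$ and zero for~$r < r'$.

Let~$C$ be smooth.
As~$m_{r,r}$ is surjective, a base point of~$\cL_r$ would be a base point of~$\omega_C$.
Hence~$\cL_r$ is globally generated,
and~$\cF_r$ is the kernel of an epimorphism from~$\cO_X^{\oplus r}$ onto a line bundle on a divisor.
Such a kernel is locally free.
\end{proof}

\begin{remark}
\label{rem:v22}
Lemma~\ref{lem:ext} also gives~$\chi(\cF_4,\cF_3) = 3$, $\chi(\cF_3,\cF_2) = 4$, and~$\chi(\cF_4,\cF_2) = 8$.
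The triple imitates the three bundles of ranks~$2$, $3$, $4$ that, together with the structure sheaf,
form a full exceptional collection on a prime Fano threefold of genus~$12$, see~\cite{K96,Fae}.
This explains the choice of the numbers~$r$ and~$s$, but is not used in the proofs.
\end{remark}

\subsection{Collections of maximal length}

The next proposition says that a blowup along a curve with a Petri triple
preserves the existence of a collection of maximal length.

\begin{proposition}
\label{prop:step}
Assume that~$(\cE_1,\dots,\cE_{n-1},\cO_Y)$ is an exceptional collection of maximal length on~$Y$,
and that~$C$ has arithmetic genus~$12$ and carries a Petri triple.
Then
\begin{equation}
\label{eq:collection}
\big(
\pi^*\cE_1, \dots, \pi^*\cE_{n-1},\
\cF_4, \cF_3, \cF_2,\
\cO_{Q_1}, \cO_{Q_1}(1,0), \dots, \cO_{Q_\delta}, \cO_{Q_\delta}(1,0)
\big)
\end{equation}
is an exceptional collection of maximal length on~$X$, and
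\begin{equation*}
h^{1,2}(X) = h^{1,2}(Y) + 12 - \delta.
\end{equation*}
\end{proposition}

\begin{proof}
The first~$n + 2$ objects form an exceptional collection by Lemma~\ref{lem:ext}\ref{it:orthogonal} and Corollary~\ref{cor:triple}.

The remaining objects are the usual ones for the blowup of a node, cf.~\cite{K08}.
Let~$j \colon Q \hookrightarrow X$ be one of the quadrics and let~$\cG,\cG' \in \{\cO_Q, \cO_Q(1,0)\}$.
The line bundles~$\cO_Q(-1,-1)$, $\cO_Q(-2,-1)$, and~$\cO_Q(-1,0)$ have no cohomology.
Therefore, the triangle
\begin{equation*}
\RG(Q, \cG' \otimes \cG^{-1}) \to \RHom(j_*\cG, j_*\cG') \to \RG(Q, \cG' \otimes \cG^{-1}(-1,-1))[-1]
\end{equation*}
shows that~$(\cO_Q,\cO_Q(1,0))$ is an exceptional pair on~$X$.
If~$\cF$ is a perfect complex on~$X_0$, then~$j^*\sigma^*\cF$ is a sum of shifts of~$\cO_Q$,
so~$\RHom(j_*\cG,\sigma^*\cF)$ is a sum of shifts of~$\RG(Q,\cG^{-1}(-1,-1)) = 0$.
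The quadrics are disjoint, hence~\eqref{eq:collection} is an exceptional collection.

Its length is~$n + 2 + 2\delta$.
Since~$C$ is irreducible, $\pi$ contracts exactly~$1 + \delta$ prime divisors, so~$\rho(X) = \rho(Y) + 1 + \delta$.
By~\eqref{eq:rank} the length is maximal.

By Lemma~\ref{lem:maximal}, the topological Euler characteristic of each of the threefolds~$X$ and~$Y$
is given by~$e = 2 + 2\rho - 2h^{1,2}$.
On the other hand, $\pi_0$ replaces each point of~$C$ by a line, and~$\sigma$ replaces~$\delta$ points by quadrics.
Writing~$g = 12 - \delta$ for the geometric genus of~$C$, we have~$e(C) = 2 - 2g - \delta$ and
\begin{equation*}
e(X) - e(Y) = e(C) + 3\delta = 2(1 + \delta) - 2g.
\end{equation*}
Thus, $h^{1,2}(X) - h^{1,2}(Y) = g$.
\end{proof}

Now we can answer the question from the Introduction.

\begin{theorem}
\label{thm:main}
Let~$C$ be a general curve of genus~$12$, let~$C \hookrightarrow \P^3$ be any embedding, and let~$X = \Bl_C(\P^3)$.
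Then~\eqref{eq:intro-collection} is an exceptional collection of vector bundles of maximal length on~$X$,
and~$h^{1,2}(X) = 12$.
\end{theorem}

\begin{proof}
The curve~$C$ has a Petri triple by Theorem~\ref{thm:triples}.
It remains to apply Proposition~\ref{prop:step} to the collection~$(\cO(-3),\cO(-2),\cO(-1),\cO)$ on~$\P^3$,
and to use Corollary~\ref{cor:triple}.
\end{proof}

\begin{theorem}
\label{thm:all-h}
For every integer~$h \ge 0$ there is a smooth projective rational threefold~$X$ with~$h^{1,2}(X) = h$
that has an exceptional collection of maximal length.
\end{theorem}

\begin{proof}
Write~$h = g_1 + \dots + g_m$ with~$1 \le g_k \le 12$.
By Theorem~\ref{thm:triples} there are irreducible curves~$C_k$ of arithmetic genus~$12$ with~$12 - g_k$ nodes
that carry Petri triples.
A nodal curve embeds into~$\P^3$ by a general projection,
and after moving the~$C_k$ by projective transformations we may assume that they are disjoint.

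Starting with~$Y_0 = \P^3$, we construct smooth projective threefolds~$Y_k$ such that
\begin{itemize}
\item
there is a birational morphism~$Y_k \to \P^3$ that is an isomorphism over a neighborhood of~$C_{k+1} \cup \dots \cup C_m$;
\item
$h^{1,2}(Y_k) = g_1 + \dots + g_k$;
\item
$Y_k$ has an exceptional collection of maximal length containing a line bundle.
\end{itemize}
Assume~$Y_{k-1}$ is constructed.
By Remark~\ref{rem:rotation} we may assume that its collection ends with the structure sheaf.
Let~$Y$ be the blowup of a general point of~$Y_{k-1}$, with exceptional divisor~$D \cong \P^2$;
then~$h^{1,2}(Y) = h^{1,2}(Y_{k-1})$.
By the blowup formula~\cite{O92}, the pullback of the collection, followed by~$\cO_D$ and~$\cO_D(1)$,
is an exceptional collection of maximal length on~$Y$.
Mutating the pair~$(\cO_Y,\cO_D)$ to~$(\cO_Y(-D),\cO_Y)$, we obtain a collection with at least two line bundles,
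and by Remark~\ref{rem:rotation} we can make it end with~$\cO_Y$.
Now we apply Proposition~\ref{prop:step} to~$C_k \subset Y$ and let~$Y_k$ be the resulting threefold.
The pullback of the second line bundle belongs to~\eqref{eq:collection}, so~$Y_k$ has all three properties.

Finally, we take~$X = Y_m$.
\end{proof}

\subsection{Higher dimensions}

The box products of the members of two exceptional collections, ordered lexicographically,
form an exceptional collection on the product.
This gives the following

\begin{corollary}
\label{cor:products}
In every dimension~$d \ge 3$ there is a smooth projective rational variety
that has an exceptional collection of vector bundles of maximal length and is not of Hodge--Tate type.
For every~$m \ge 1$ there is such a variety of dimension~$3m$ with~$h^{m,2m} \ne 0$.
\end{corollary}

\begin{proof}
If~$X$ is as in Theorem~\ref{thm:main}, the product~$X \times \P^{d-3}$ has an exceptional collection of length~$6(d-2)$.
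This is the dimension of its even cohomology, so the length is maximal.

For the second statement, let~$X_k = \Bl_{C_k}(\P^3)$,
where~$(C_1,\dots,C_m)$ is a very general $m$-tuple of curves of genus~$12$.
The product~$Z = X_1 \times \dots \times X_m$ has an exceptional collection of length~$6^m$, and~$h^{m,2m}(Z) \ge 12^m$.
By the K\"unneth formula, $\rH^\bullet(Z,\QQ)$ is the sum of~$6^m$ Tate Hodge structures of rank one
and Tate twists of the spaces~$\bigotimes_{k \in I} \rH^1(C_k,\QQ)$ with~$I \ne \varnothing$.
The latter contain no nonzero Hodge classes.
Indeed, a Hodge class at a very general point is fixed by a subgroup of finite index
in the monodromy group~$\mathrm{Sp}_{24}(\ZZ)^m$.
Such a subgroup is Zariski dense in~$\mathrm{Sp}_{24}^m$, which has no invariants in these spaces.
Therefore, $\rk\rKn(Z) \le 6^m$.
\end{proof}

\section{The orthogonal complement}
\label{sec:complement}

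In this section~$C \subset \P^3$ is a smooth curve of genus~$12$ with a Petri triple, $X = \Bl_C(\P^3)$,
and we discuss the category~$\cA_C$ defined by
\begin{equation*}
\Db(X) = \langle \cO_X(-3H), \cO_X(-2H), \cO_X(-H), \cF_4, \cF_3, \cF_2, \cA_C \rangle.
\end{equation*}
The choice of the triple is suppressed from the notation.

\subsection{Basic invariants}

We use the intermediate Jacobian of an admissible subcategory, defined in~\cite[Definition~5.24]{Per}
in terms of the Hodge structure on the topological K-group~$\rK_1^{\mathrm{top}}$.

\begin{proposition}
\label{prop:invariants}
The category~$\cA_C$ has the following invariants.
\begin{enumerate}
\item
$\HH_\bullet(\cA_C) \cong \CC^{12}[1] \oplus \CC^{12}[-1]$; in particular, $\HH_0(\cA_C) = 0$.
\item
$\rK_0(\cA_C) \cong \Pic^0(C)$ and~$\rKn(\cA_C) = 0$.
\item
$\Jac(\cA_C) \cong \Jac(C)$, and the Euler pairing corresponds to the principal polarization of~$\Jac(C)$.
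\end{enumerate}
\end{proposition}

\begin{proof}
The first part is a special case of Lemma~\ref{lem:maximal}\ref{it:threefold}.

By the blowup formula, $\rK_0(X) \cong \rK_0(\P^3) \oplus \rK_0(C) \cong \ZZ^6 \oplus \Pic^0(C)$.
The group~$\Pic^0(C)$ is divisible and~$\rKn(X) \cong \ZZ^6$,
so the kernel of the surjection~$\rK_0(X) \to \rKn(X)$ is~$\Pic^0(C)$.
Now the second part follows from Lemma~\ref{lem:maximal}\ref{it:kernel}.

The functor~$\rK_1^{\mathrm{top}}$ is additive in semiorthogonal decompositions and vanishes on~$\Db(\CC)$.
Both~$\cA_C$ and~$\Db(C)$ are orthogonal complements of exceptional collections in~$\Db(X)$, hence their embeddings induce isomorphisms
\begin{equation*}
\rK_1^{\mathrm{top}}(\cA_C) \cong \rK_1^{\mathrm{top}}(\Db(X)) \cong \rK_1^{\mathrm{top}}(\Db(C)).
\end{equation*}
They respect the Euler pairings and the Hodge structures by~\cite[Lemma~5.2 and Proposition~5.4]{Per},
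which gives the last part.
\end{proof}

\begin{remark}
By the Torelli theorem, the enhanced category~$\cA_C$ determines the curve~$C$.
On the other hand, $\rK_0(\cA_C)$ is divisible, so it has no nonzero homomorphisms to a lattice.
Thus, $\cA_C$ contains no exceptional objects
and has no stability conditions whose central charge factors through a lattice.
\end{remark}

\subsection{Finite fields}
\label{ss:finite}

Over~$\CC$, an admissible subcategory~$\cA$ in the derived category of a smooth projective variety
with~$\rK_0(\cA) \otimes \QQ = 0$ has no Hochschild homology~\cite[Theorem~5.5]{GO}.
Our example shows that the base field matters here.

\begin{corollary}
\label{cor:finite-field}
For all but finitely many primes~$p$ there are a finite field~$\FF$ of characteristic~$p$,
a smooth projective threefold~$X$ over~$\FF$, and an admissible subcategory~$\cA \subset \Db(X)$
such that~$\rK_0(\cA)$ is finite, $\rK_0(\cA_{\overline\FF})$ is a torsion group, and~$\dim \HH_\bullet(\cA) = 24$.
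\end{corollary}

\begin{proof}
The curve~$C \subset \P^3$ and its Petri triple are defined over a finitely generated subring~$\Lambda \subset \CC$.
After inverting an element of~$\Lambda$, we may assume that all fibers are smooth, geometrically connected,
and satisfy the conditions of Definition~\ref{def:triple}.
For all but finitely many~$p$ the ring~$\Lambda$ has a finite residue field~$\FF$ of characteristic~$p$.
Let~$X$ be the blowup of~$\P^3_\FF$ along~$C_\FF$.

For a smooth curve, the proofs of Lemmas~\ref{lem:iso} and~\ref{lem:ext} and Corollary~\ref{cor:triple} work over any field,
so~\eqref{eq:intro-collection} is an exceptional collection on~$X$.
Let~$\cA$ be its orthogonal complement.
Comparing with the blowup formula, we obtain
\begin{equation*}
\ZZ^6 \oplus \rK_0(\cA) \cong \ZZ^6 \oplus \Pic^0(C_\FF),
\qquad
6 + \dim \HH_\bullet(\cA) = 4 + \dim \HH_\bullet(C_\FF) = 30,
\end{equation*}
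and the same holds over~$\overline\FF$.
It remains to note that~$\Pic^0(C_\FF)$ is finite and~$\Pic^0(C_{\overline\FF})$ is a torsion group.
\end{proof}

\begin{thebibliography}{BBKS}

\bibitem[AK]{AK}
V.~Alexeev and A.~Kuznetsov,
\emph{Augmentations, reduced ideal point gluings and compact type degenerations of curves},
arXiv preprint, 2025.

\bibitem[AO]{AO}
V.~Alexeev and D.~Orlov,
\emph{Derived categories of Burniat surfaces and exceptional collections},
Math. Ann. \textbf{357} (2013), 743--759.

\bibitem[BBKS]{BBKS}
C.~B\"ohning, H.-C.~Graf von Bothmer, L.~Katzarkov, and P.~Sosna,
\emph{Determinantal Barlow surfaces and phantom categories},
J. Eur. Math. Soc. \textbf{17} (2015), 1569--1592.

\bibitem[BBS]{BBS}
C.~B\"ohning, H.-C.~Graf von Bothmer, and P.~Sosna,
\emph{On the derived category of the classical Godeaux surface},
Adv. Math. \textbf{243} (2013), 203--231.

\bibitem[BLR]{BLR}
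S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud,
\emph{N\'eron models}, Springer, 1990.

\bibitem[Cap]{Cap}
L.~Caporaso,
\emph{Brill--Noether theory of binary curves},
Math. Res. Lett. \textbf{17} (2010), 243--262.

\bibitem[DM]{DM}
P.~Deligne and D.~Mumford,
\emph{The irreducibility of the space of curves of given genus},
Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem[Dub]{Dub}
B.~Dubrovin,
\emph{Geometry and analytic theory of Frobenius manifolds},
Proceedings of the International Congress of Mathematicians (Berlin, 1998), Vol.~II, 315--326.

\bibitem[Fae]{Fae}
D.~Faenzi,
\emph{Bundles over Fano threefolds of type~$V_{22}$},
Pacific J. Math. \textbf{230} (2007), 315--338.

\bibitem[GO]{GO}
S.~Gorchinskiy and D.~Orlov,
\emph{Geometric phantom categories},
Publ. Math. IH\'ES \textbf{117} (2013), 329--349.

\bibitem[HMT]{HMT}
C.~Hertling, Yu.~Manin, and C.~Teleman,
\emph{An update on semisimple quantum cohomology and $F$-manifolds},
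Proc. Steklov Inst. Math. \textbf{264} (2009), 62--69.

\bibitem[Kra]{Krah}
J.~Krah,
\emph{A phantom on a rational surface},
Invent. Math. \textbf{235} (2024), 1009--1018.

\bibitem[K96]{K96}
A.~Kuznetsov,
\emph{An exceptional set of vector bundles on the varieties~$V_{22}$},
Vestnik Moskov. Univ. Ser.~I Mat. Mekh. (1996), no.~3, 41--44.

\bibitem[K08]{K08}
A.~Kuznetsov,
\emph{Lefschetz decompositions and categorical resolutions of singularities},
Selecta Math. \textbf{13} (2008), 661--696.

\bibitem[K09]{K09}
A.~Kuznetsov,
\emph{Hochschild homology and semiorthogonal decompositions},
arXiv:0904.4330.

\bibitem[Laz]{Laz}
R.~Lazarsfeld,
\emph{Brill--Noether--Petri without degenerations},
J. Differential Geom. \textbf{23} (1986), 299--307.

\bibitem[LS]{LS}
Y.~Liu and Y.~Shen,
\emph{Phantom categories on $3$-vertex directed DG quivers},
arXiv:2609.27191.

\bibitem[MXY]{MXY}
S.~Ma, Y.~Xiong, and S.~Yang,
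\emph{Echoes of phantoms on rational surfaces},
arXiv:2608.11796.

\bibitem[Orl]{O92}
D.~Orlov,
\emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves},
Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992), 852--862.

\bibitem[Per]{Per}
A.~Perry,
\emph{The integral Hodge conjecture for two-dimensional Calabi--Yau categories},
Compos. Math. \textbf{158} (2022), 287--333.

\end{thebibliography}

\end{document}
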